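\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem,cite}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
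\newcommand{\mL}{\mathscr L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\bar\lambda}}
\newcommand{\lae}{\lambda_{\mathrm e}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hX}{\widehat X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sys}[2]{\textup{(S$_{#1}^{#2}$)}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{The Friedrichs extension of an arbitrary semibounded\\
discrete symplectic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Friedrichs extension of the minimal linear relation of a discrete symplectic
system, assuming only that this relation is bounded from below. The weight may have any admissible
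form and rank, both endpoints may be singular, and no disconjugacy, controllability, or definiteness
is required. The boundary conditions are expressed through recessive pairs of solutions. These pairs
exist for every spectral parameter outside $[\lae,\infty)$, where $\lae$ is the bottom of the
essential spectrum. A theorem of Zem\'anek is recovered as a special case. Examples show that the
Friedrichs boundary conditions can couple the two endpoints and that the description can fail
at $\lae$.
\end{abstract}

\noindent{\small 2020 \emph{Mathematics Subject Classification:} Primary 47A06; Secondary 47B25,
47B39, 39A06, 39A21.\\
\emph{Key words and phrases:} Friedrichs extension; discrete symplectic system; recessive solution;
coupled boundary conditions.}

\section{Introduction}\label{S:intro}

A symmetric linear relation that is bounded from below has a distinguished self-adjoint extension,
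the Friedrichs extension, which is obtained by closing its quadratic form. For a differential or
difference equation this definition does not reveal which boundary conditions are selected. We find
these conditions for the time-reversed discrete symplectic system
\begin{equation*}\tag{S$_\la^g$}
 \mL(z)_k\coloneqq\cJ(z_k-\cS_kz_{k+1})=\Psi_k(\la z_k+g_k),\qquad k\in\cI,
\end{equation*}
where $\cI\subseteq\Z$ is a discrete interval and the complex $2n\times2n$ coefficients satisfy
\begin{equation}\label{E:coeff}
 \cS_k^*\cJ\cS_k=\cJ,\qquad \Psi_k=\Psi_k^*\geq0,\qquad \Psi_k\cJ\Psi_k=0,\qquad
 \cJ\coloneqq\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.
\end{equation}
We write \Sys{\la}{} when $g=0$, and we split $z_k$ into an upper half $x_k\in\C^n$ and a lower half
$u_k\in\C^n$. The minimal and maximal relations $\Tmin$ and $\Tmax$ of this system were introduced
by Clark and Zem\'anek \cite{CZ15}, who described the self-adjoint extensions in \cite{ZC16}.

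The closest earlier result on the Friedrichs extension $T_F$ of $\Tmin$ is due to Zem\'anek
\cite[Theorem~3.4]{Z25}. It concerns $\cI=[0,\infty)_\Z$ and has four assumptions:
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt]
 \item $\Psi_k=\diag(\cW_k,0)$ with $n\times n$ matrices $\cW_k>0$ for all $k$;
 \item \Sys{\nu}{} is disconjugate on the whole half-line for some $\nu\in\R$;
 \item the system is eventually controllable;
 \item the Atkinson condition holds, i.e., no nontrivial solution of \Sys{0}{} has $\Psi z\equiv0$.
\end{enumerate}
Its conclusion is that for every real $\la<\nu$
\begin{equation}\label{E:Z}
 T_F=\Big\{\{z,f\}\in\Tmax \Bigm| x_0=0,\ \lim_{k\to\infty}z_k^*\cJ\tilde z_k^{[i_j]}(\la)=0
 \text{ for } j=1,\dots,d-n\Big\},
\end{equation}
where $d$ is the deficiency index and $\tilde z^{[i_j]}(\la)$ are suitable columns of a recessive
solution of \Sys{\la}{}.

Our main result, Theorem~\ref{T:main}, removes all four assumptions and holds on every discrete
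interval. It requires only that $\Tmin$ be bounded from below, without which $T_F$ is not defined.
The parameter $\la$ may be any point of $\C\setminus[\lae,\infty)$, where $\lae$ is the bottom of the
essential spectrum of $T_F$. In particular, $\la$ may exceed the lower bound of $\Tmin$ or be an
eigenvalue. We obtain two descriptions of $T_F$. One consists of $d$ Wronskian conditions, as in
\eqref{E:Z}, and we identify all choices of such conditions that work. The other is a growth
condition, which under (Z1) says that $x_0=0$ and $\hX_k^{-1}x_k\to0$ for a dominant solution $\hZ$.

The answer cannot keep the shape of \eqref{E:Z}. Example~\ref{Ex:coupled} satisfies (Z2)--(Z4) and
has $\Psi_k=\diag(\cW_k,0)$ with $\cW_k\geq0$, but its Friedrichs extension is not given by any
separated boundary conditions. We therefore replace the recessive solution by a $2n$-dimensional
space of \emph{pairs} of solutions, one solution for each endpoint. On a finite interval we take the
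pairs that can be joined by a sequence of zero norm, and then we let the interval grow. A single
a priori estimate yields the convergence of these spaces, the square summability of the limit, and
both descriptions of $T_F$. Corollary~\ref{C:coupling} bounds the number of coupled conditions, and
Corollary~\ref{C:classical} gives a simple sufficient condition for the classical shape.
Example~\ref{Ex:threshold} shows that $\la=\lae$ has to be excluded even under (Z1)--(Z4).

The link between the Friedrichs extension and principal solutions was found by Rellich \cite{R51} for
Sturm--Liouville operators and developed by Kalf \cite{K78} and by Niessen and Zettl \cite{NZ92}. Our
growth condition is modeled on their results. Wronskian conditions for higher order equations are due
to Marletta and Zettl \cite{MZ00}, and Hamiltonian differential systems were treated in
\cite{SHZ10,ZK18,YS21}.

In the discrete theory, Jacobi operators were studied in \cite{GZ93,BE94,BC05}, banded matrices in
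\cite{DH09}, and Hamiltonian difference systems with one singular endpoint in \cite{ZSY23,RX23}. Ren
and Xu \cite{RX23} start from a semidefinite block weight and use recessive solutions under
disconjugacy, normality, and definiteness assumptions. Recessive solutions without controllability
were introduced by \v Sepitka and \v Simon Hilscher \cite{SSH15}, see also \cite{DES19}; we do not use
their theory. Two known ideas lie behind our construction. The first is Reid's construction of a
principal solution as a limit of solutions vanishing at a receding point \cite{Reid58,AP96}, which is
also used in \cite{Z25}. The second is the approximation of the Friedrichs extension by finite
sections, familiar from the moment problem \cite{S98}.

Section~\ref{S:prelim} sets up the relations and the quadratic form, gives a criterion for
semiboundedness, and defines recessive pairs. Section~\ref{S:main} contains the main theorem, its
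corollaries, and the examples.

\section{Preliminaries}\label{S:prelim}

The Euclidean norm and the induced matrix norm are denoted by $|\cdot|$. Convergence of subspaces of
$\C^m$ means convergence of the orthogonal projections onto them. The subspaces of a given dimension
form a compact set. The following hypothesis is in force throughout.

\begin{hypothesis}\label{H:basic}
 The discrete interval $\cI\subseteq\Z$, bounded or not, contains $0$, and \eqref{E:coeff} holds for
 all $k\in\cI$.
\end{hypothesis}

The letter $K$ always stands for a nonempty finite interval $K=[a,b)_\Z\subseteq\cI$. A solution of
an equation on $K$ is a sequence defined on $[a,b]_\Z$, and similarly for $\cI$. An \emph{exhaustion}
is a sequence of intervals $K_N=[a_N,b_N)_\Z$ such that each $k\in\cI$ lies in all but finitely many
of them. We put $\ip{w}{z}_K\coloneqq\sum_{k\in K}w_k^*\Psi_kz_k$ and
$\|z\|_K^2\coloneqq\ip{z}{z}_K$, and we omit the subscript when the sum runs over $\cI$. The classes
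$[z]$ of square summable sequences, modulo sequences of zero norm, form a Hilbert space $\cH$. It is
the orthogonal sum of the finite-dimensional spaces $\C^{2n}/\ker\Psi_k$. Hence a bounded sequence in
$\cH$ that converges at every $k$ converges weakly. By $\chi_Kz\in\cH$ we mean the class of the
sequence equal to $z$ on $K$ and to zero elsewhere. These classes form a finite-dimensional subspace
$\cH_K$.

The equation $\mL(z)=\Psi f$ means that $\cS_kz_{k+1}=z_k+\cJ\Psi_kf_k$. Inserting this into
$w_{k+1}^*\cJ z_{k+1}=(\cS_kw_{k+1})^*\cJ(\cS_kz_{k+1})$ gives the Lagrange identity: if
$\mL(w)=\Psi h$ and $\mL(z)=\Psi f$ on $K$, then
\begin{equation}\label{E:Lagrange}
 w_b^*\cJ z_b-w_a^*\cJ z_a=\ip{h}{z}_K-\ip{w}{f}_K.
\end{equation}
Since $(\cJ\Psi_k)^2=0$, initial value problems for \Sys{\la}{g} are uniquely solvable in both
directions. Let $\Phi(\la)$ be the fundamental matrix of \Sys{\la}{} with $\Phi_0(\la)=I$. By
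\eqref{E:Lagrange} we have $\Phi_k^*(\bla)\cJ\Phi_k(\la)=\cJ$, and $z_k=\Phi_k(\la)c_k$ solves
\Sys{\la}{g} if and only if
\begin{equation}\label{E:voc}
 c_{k+1}-c_k=\cJ\Phi_k^*(\bla)\Psi_kg_k.
\end{equation}
We introduce boundary values and a nondegenerate form on $\C^{4n}=\C^{2n}\times\C^{2n}$ by
\[
 \Gamma_K^\la z\coloneqq\big(\Phi_a^{-1}(\la)z_a,\ \Phi_b^{-1}(\la)z_b\big),\qquad
 \omega\big((p,q),(p',q')\big)\coloneqq q^*\cJ q'-p^*\cJ p'.
\]
For every $\la$, the left-hand side of \eqref{E:Lagrange} equals
$\omega(\Gamma_K^\bla w,\Gamma_K^\la z)$.

Without the Atkinson condition not all boundary values occur. By \eqref{E:voc}, every solution $z$ of
\Sys{\la}{g} on $K$ has $\Gamma_K^\la z$ in the space
\[
 \cG(\la)\coloneqq\Big\{(p,q)\in\C^{4n}\Bigm|
 q-p\in\sum_{k\in\cI}\ran\big(\cJ\Phi_k^*(\bla)\Psi_k\big)\Big\}.
\]
Under the Atkinson condition, which does not depend on $\la$, we have $\cG(\la)=\C^{4n}$. In general,
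finitely many of the ranges already span the sum. Thus, for each $\la$, we can fix linear maps
$r\mapsto g^r$ and $r\mapsto y^r$ on $\cG(\la)$ such that all $g^r$ vanish outside one finite interval
and
\begin{equation}\label{E:yr}
 y^r\text{ solves \Sys{\la}{g^r} on }\cI,\qquad
 \Gamma_K^\la y^r=r\ \text{ whenever $K$ contains that interval.}
\end{equation}
For $r=(p,q)$, the sequence $y^r$ equals $\Phi(\la)p$ to the left of that interval and $\Phi(\la)q$ to
the right of it. Let $\cG_2(\la)$ be the space of all $r\in\cG(\la)$ for which $y^r$ is square
summable. Equivalently, $\Phi(\la)p$ is square summable over $k<0$ and $\Phi(\la)q$ is square summable
over $k\geq0$.

Let $\cD$ be the space of pairs $(z,f)$ of square summable sequences with $\mL(z)=\Psi f$ on $\cI$, and
put
\begin{align*}
 \Tmax&\coloneqq\big\{\{[z],[f]\}\mid (z,f)\in\cD\big\},\\
 T_K&\coloneqq\big\{\{\chi_Kz,\chi_Kf\}\mid \mL(z)=\Psi f\text{ on }K,\ z_a=z_b=0\big\}.
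\end{align*}
Extension by zero shows that $T_K$ increases with $K$ and is contained in $\Tmax$. The pre-minimal
relation is $T_0\coloneqq\bigcup_KT_K$, and $\Tmin$ is its closure. On the half-line these are the
relations of \cite{CZ15,Z25}, and the next lemma is \cite[Theorem~5.10]{CZ15}. We include a proof for
general $\cI$.

\begin{lemma}\label{L:adjoint}
 We have $T_0^*=\Tmax$.
\end{lemma}

\begin{proof}
 The inclusion $\Tmax\subseteq T_0^*$ follows from \eqref{E:Lagrange}. Let $\{[v],[h]\}\in T_0^*$, and
 let $z$ be any solution of $\mL(z)=\Psi h$ on $\cI$. By \eqref{E:Lagrange}, $\chi_K(v-z)$ is orthogonal
 to $\ran T_K$. By \eqref{E:voc}, $\ran T_K$ is the orthogonal complement of
 $\{\chi_K\Phi(0)c\mid c\in\C^{2n}\}$ in $\cH_K$. Hence the affine space
 $\{c\in\C^{2n}\mid\chi_K(v-z-\Phi(0)c)=0\}$ is nonempty. These spaces decrease as $K$ grows, so they
 stabilize and have a common point $c$. Then $z+\Phi(0)c$ is a representative of $[v]$ which solves the
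 equation.
\end{proof}

We use the following standard facts, see \cite[Sections~5.1 and~5.3]{BHS20}. Suppose that $\Tmin$, or
equivalently $T_0$, is bounded from below, i.e., there is $\gamma\in\R$ with
$\ip{v}{f}\geq\gamma\|v\|^2$ for all $\{v,f\}\in T_0$. Then $\ft[v]\coloneqq\ip{v}{f}$ is a well-defined
closable form on $\dom T_0$. We denote its closure again by $\ft$. The domain $\cQ\subseteq\cH$ of the
closure is a Hilbert space with the norm given by
$\|v\|_\cQ^2\coloneqq\ft[v]+(1-\gamma)\|v\|^2\geq\|v\|^2$. The Friedrichs extension of $\Tmin$ is the
self-adjoint relation
\begin{equation}\label{E:TF}
 T_F=\big\{\{v,f\}\in\Tmax\mid v\in\cQ\big\}.
\end{equation}
Its operator part $A\geq\gamma$ is a self-adjoint operator in the closure of $\cQ$ in $\cH$, and $\ft$ is
the form of $A$. Both deficiency indices of $\Tmin$ equal $d\coloneqq\dim(\Tmax/T_F)$. We put
\[
 \lae\coloneqq\inf\sigma_{\mathrm{ess}}(A)\in(-\infty,\infty],\qquad
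 \Omega\coloneqq\C\setminus[\lae,\infty),
\]
so that $\Omega=\C$ when the essential spectrum is empty.

\begin{lemma}\label{L:coercive}
 Let $\Tmin$ be bounded from below and let $\la\in\Omega$. Denote by $m_\la(v)$ the distance of the
 number $\ft[v]-\la\|v\|^2$ from $(-\infty,0]$. Then there are $C>0$ and a finite interval $K_*$ such
 that
 \[
  \|v\|_\cQ^2\leq C\big(m_\la(v)+\|v\|_{K_*}^2\big)\qquad\text{for all }v\in\cQ.
 \]
\end{lemma}

\begin{proof}
 Otherwise, given an exhaustion $(K_N)$, there are $v_N\in\cQ$ with $\|v_N\|_\cQ=1$, $m_\la(v_N)\to0$,
 and $\|v_N\|_{K_N}\to0$. In particular, $v_N\to0$ weakly in $\cH$. We claim that $\|v_N\|\to0$. For
 nonreal $\la$ this follows from $|\operatorname{Im}\la|\,\|v_N\|^2\leq m_\la(v_N)$. For real $\la$ choose
 $\mu\in(\la,\lae)$, and let $P$ be the spectral projection of $A$ for $(-\infty,\mu]$. It has finite rank,
 and $\ft[v]\geq\mu\|v\|^2-|\mu-\gamma|\,\|Pv\|^2$ on $\cQ$. Therefore
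 \[
  (\mu-\la)\|v_N\|^2\leq m_\la(v_N)+|\mu-\gamma|\,\|Pv_N\|^2\to0.
 \]
 The claim leads to the contradiction
 $1=\|v_N\|_\cQ^2\leq m_\la(v_N)+(\operatorname{Re}\la+1-\gamma)\|v_N\|^2\to0$.
\end{proof}

The next statement is a version of Glazman's decomposition principle \cite{G65}. It shows that our
assumption and the number $\lae$ can be checked without knowing $T_F$. We say that $T_0\geq\nu$
\emph{near the endpoints} if there is $K$ such that $\ip{v}{f}\geq\nu\|v\|^2$ for all $\{v,f\}\in T_0$
with $\chi_Kv=0$.

\begin{proposition}\label{P:semibounded}
 The relation $\Tmin$ is bounded from below if and only if $T_0\geq\nu$ near the endpoints for some
 $\nu\in\R$. In this case $\lae$ is the supremum of all such $\nu$.
\end{proposition}

\begin{proof}
 If $\Tmin$ is bounded from below, then every $\nu<\lae$ has this property by Lemma~\ref{L:coercive}.
 Conversely, let $\nu$ have this property. Consider the Hermitian form
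 $\mathfrak s(v,v')\coloneqq\ip{f-\nu v}{v'}$ on $\dom T_0$, where $\{v,f\}\in T_0$. It is nonnegative
 on a subspace of finite codimension, so it has a negative definite subspace of maximal dimension
 $m<\infty$. Choose a basis of this subspace with $\mathfrak s(v_i,v_j)=-\delta_{ij}$, and put
 $h_j\coloneqq f_j-\nu v_j$, where $\{v_j,f_j\}\in T_0$. For $v\in\dom T_0$ the vector
 $v+\sum_j\ip{h_j}{v}v_j$ is $\mathfrak s$-orthogonal to all $v_j$. By maximality, $\mathfrak s$ is
 nonnegative on this vector, which means that
 \[
  \ft[v]\geq\nu\|v\|^2-\sum_{j=1}^m|\ip{h_j}{v}|^2.
 \]
 Hence $T_0$ is bounded from below, and the inequality extends to $\cQ$. Consequently, the spectral
 subspace of $A$ for $(-\infty,\nu)$ has dimension at most $m$, and $\nu\leq\lae$.
\end{proof}

Under (Z1), the expression $\ip{v}{f-\nu v}$ is the quadratic functional of oscillation theory, whose
positivity on an interval is equivalent to disconjugacy there, see \cite[Lemma~2.7]{Z25} and
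\cite[Theorem~2.41]{DES19}. In that case mere nonoscillation of \Sys{\nu}{} implies that $\Tmin$ is
bounded from below and $\nu\leq\lae$.

We now define the objects that replace the recessive solution. The sequences used in the definition
are known in control theory as output-nulling trajectories.

\begin{definition}\label{D:recessive}
 A sequence $w$ on $[a,b]_\Z$ is a \emph{null sequence} on $K=[a,b)_\Z$ if
 \[
  \Psi_kw_k=0\quad\text{and}\quad\mL(w)_k\in\ran\Psi_k\qquad\text{for all }k\in K.
 \]
 We put
 \[
  \cN_K\coloneqq\{(w_a,w_b)\mid w\text{ is null on }K\},\qquad
  \cR_K(\la)\coloneqq\{\Gamma_K^\la w\mid w\text{ is null on }K\}.
 \]
 If $\cR_{K_N}(\la)$ converges to the same subspace $\cR(\la)\subseteq\C^{4n}$ for every exhaustion,
 then the elements of $\cR(\la)$ are called the \emph{recessive pairs} of \Sys{\la}{}.
\end{definition}

The space $\cN_K$ does not depend on $\la$ and is found by solving finitely many linear equations. A
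pair $(p,q)$ belongs to $\cR_K(\la)$ when some null sequence starts on the solution $\Phi(\la)p$ and ends
on the solution $\Phi(\la)q$. A null sequence with $\mL(w)=\Psi h$ solves \Sys{\la}{h} for every $\la$,
so $\cR_K(\la)\subseteq\cG(\la)$.

\section{Main result}\label{S:main}

We prepare the main theorem with three lemmas. The first shows that $\cN_K$ is a self-adjoint boundary
condition on $K$. The second bounds the solutions that satisfy this condition, uniformly in $K$. The
third shows that a solution which satisfies it asymptotically belongs to the form domain.

\begin{lemma}\label{L:lagrangian}
 The space $\cN_K$ has dimension $2n$ and equals its own $\omega$-orthogonal complement. For all
 $\la\in\C$ and $s\in\C^{4n}$ we have $\dim\cR_K(\la)=2n$ and
 \begin{equation}\label{E:dist}
  \dist\big(s,\cR_K(\la)\big)=\max\big\{|\omega(r,s)|\bigm| r\in\cR_K(\bla),\ |r|=1\big\}.
 \end{equation}
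\end{lemma}

\begin{proof}
 By \eqref{E:Lagrange}, $\omega$ vanishes on $\cN_K\times\cN_K$, so $\dim\cN_K\leq2n$. The pairs
 $(z,\chi_Kf)$ with $\mL(z)=\Psi f$ on $K$ form a space of dimension $2n+\dim\cH_K$. Let
 $E\subseteq\cH_K$ be its image under the map $(z,\chi_Kf)\mapsto\chi_Kz$. The kernel of this map
 consists of the pairs $(w,\chi_Kh)$ in which $w$ is null, and it has dimension
 $2n+\dim(\cH_K\ominus E)$. If such a pair has $w_a=w_b=0$, then it is determined by $\chi_Kh$, and
 $\chi_Kh\perp E$ by \eqref{E:Lagrange}. Thus the pairs with zero end values form a space of dimension
 at most $\dim(\cH_K\ominus E)$. This gives $\dim\cN_K\geq2n$ and proves the first assertion.

 It follows that $\cR_K(\bla)$ and $\cR_K(\la)$ have dimension $2n$, and they are $\omega$-orthogonal by
 \eqref{E:Lagrange}. Since $\omega(r,s)=(Mr)^*s$ with the unitary matrix $M=\diag(\cJ,-\cJ)$, the
 Euclidean orthogonal complement of $\cR_K(\la)$ is $M\cR_K(\bla)$. This yields \eqref{E:dist}.
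\end{proof}

\begin{lemma}\label{L:apriori}
 Let $\Tmin$ be bounded from below, let $\la\in\Omega$, and let $K_*$ be as in Lemma~\ref{L:coercive}.
 There is $C'>0$ with the following property. If $K\supseteq K_*$, if $z$ solves \Sys{\la}{g} on $K$, and
 if $\Gamma_K^\la z\in\cR_K(\la)$, then $\chi_Kz\in\dom T_0$ and
 \[
  \|\chi_Kz\|_\cQ\leq C'\big(\|g\|_K+\|z\|_{K_*}\big).
 \]
\end{lemma}

\begin{proof}
 Choose a null sequence $w$ on $K$ with the same end values as $z$, and write $\mL(w)=\Psi h$. The
 sequence $z-w$ vanishes at $a$ and $b$, and $\chi_K(z-w)=\chi_Kz\eqqcolon v$. Hence
 $\{v,\chi_K(\la z+g-h)\}\in T_K$. Identity \eqref{E:Lagrange} for $w$ and $z-w$ gives $\ip{h}{z}_K=0$.
 Therefore
 \[
  \ft[v]-\la\|v\|^2=\ip{z}{g}_K,
 \]
 and so $m_\la(v)\leq\|v\|_\cQ\|g\|_K$. Lemma~\ref{L:coercive} now gives
 $\|v\|_\cQ^2\leq C(\|v\|_\cQ\|g\|_K+\|z\|_{K_*}^2)$, which implies the estimate.
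\end{proof}

Given an exhaustion $(K_N)$, we measure the failure of the boundary condition on $K_N$ by
\[
 \delta_N^\la(z)\coloneqq\dist\big(\Gamma_{K_N}^\la z,\ \cR_{K_N}(\la)\big).
\]
In the next lemma the square summability of $z$ is a conclusion and not an assumption.

\begin{lemma}\label{L:formdomain}
 Let $\Tmin$ be bounded from below and let $\la\in\Omega$. Suppose that $z$ solves \Sys{\la}{g} on $\cI$
 with a square summable $g$, and that $\liminf_{N\to\infty}\delta_N^\la(z)=0$. Then $z$ is square
 summable and $[z]\in\cQ$.
\end{lemma}

\begin{proof}
 After passing to a subsequence, we have $\Gamma_{K_N}^\la z=r_N+s_N$ with $r_N\in\cR_{K_N}(\la)$ and
 $s_N\to0$. Both $\Gamma_{K_N}^\la z$ and $r_N$ lie in $\cG(\la)$, hence so does $s_N$. By \eqref{E:yr},
 the sequence $z^{[N]}\coloneqq z-y^{s_N}$ solves the system with the inhomogeneity $g-g^{s_N}$, and
 $\Gamma_{K_N}^\la z^{[N]}=r_N$ for large $N$. By linearity, $\|g^{s_N}\|\to0$ and $y_k^{s_N}\to0$ for
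 each $k$. Lemma~\ref{L:apriori} shows that $\chi_{K_N}z^{[N]}$ is bounded in $\cQ$. A subsequence
 converges weakly in $\cQ$, and hence in $\cH$, to some $[v]\in\cQ$. Since $z_k^{[N]}\to z_k$, we get
 $\Psi_kv_k=\Psi_kz_k$ for all $k\in\cI$.
\end{proof}

For $r=(p,q)\in\cG_2(\la)$ and $(z,f)\in\cD$ we define the boundary functional
\[
 \beta_r^\la(z)\coloneqq\lim_{N\to\infty}
 \Big(\big(\Phi_{b_N}(\la)q\big)^*\cJ z_{b_N}-\big(\Phi_{a_N}(\la)p\big)^*\cJ z_{a_N}\Big)
 =\lim_{N\to\infty}\omega\big(r,\Gamma_{K_N}^\bla z\big).
\]
By \eqref{E:Lagrange} and \eqref{E:yr} the limit exists and equals
\begin{equation}\label{E:beta}
 \beta_r^\la(z)=\ip{\la y^r+g^r}{z}-\ip{y^r}{f}.
\end{equation}
In particular, $\beta_r^\la$ is a continuous linear functional on $\Tmax$.

\begin{theorem}\label{T:main}
 Let Hypothesis~\ref{H:basic} hold and let $\Tmin$ be bounded from below. Then the following holds for
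 every $\la\in\C\setminus[\lae,\infty)$ and every exhaustion.
 \begin{enumerate}[label={\upshape(\roman*)}]
  \item The space $\cR(\la)$ of recessive pairs exists, has dimension $2n$, and is contained in
   $\cG_2(\la)$.
  \item For $(z,f)\in\cD$ the following statements are equivalent:
   \begin{enumerate}[label={\upshape(\alph*)}]
    \item $\{[z],[f]\}\in T_F$;
    \item $\beta_r^\la(z)=0$ for all $r\in\cR(\la)$;
    \item $\lim_{N\to\infty}\delta_N^\la(z)=0$;
    \item $\liminf_{N\to\infty}\delta_N^\la(z)=0$.
   \end{enumerate}
  \item Let $r_1,\dots,r_m\in\cR(\la)$ and let $s_1,\dots,s_l$ be a basis of $\cG_2(\bla)$. Then
   \[
    T_F=\big\{\{[z],[f]\}\bigm| (z,f)\in\cD,\ \beta_{r_1}^\la(z)=\dots=\beta_{r_m}^\la(z)=0\big\}
   \]
   if and only if the matrix $\big(\omega(r_i,s_j)\big)$ has rank $d$. Every basis of $\cR(\la)$ contains
   $d$ vectors with this property.
 \end{enumerate}
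\end{theorem}

\begin{proof}
 \emph{Step 1: existence of recessive pairs.} For $\la\in\Omega$ consider the subspace
 \[
  \cR'(\la)\coloneqq\{r\in\cG_2(\la)\mid[y^r]\in\cQ\},
 \]
 which does not depend on the exhaustion. By \eqref{E:TF},
 \begin{equation}\label{E:inTF}
  \{[y^r],[\la y^r+g^r]\}\in T_F\qquad\text{for all }r\in\cR'(\la).
 \end{equation}
 The symmetry of $T_F$ and \eqref{E:Lagrange} show that $\cR'(\bla)$ and $\cR'(\la)$ are
 $\omega$-orthogonal. Hence
 \begin{equation}\label{E:dimsum}
  \dim\cR'(\la)+\dim\cR'(\bla)\leq4n.
 \end{equation}
 Let $\mathcal X$ be the limit of a subsequence of $\cR_{K_N}(\la)$. Such limits exist by compactness,
 have dimension $2n$, and lie in $\cG(\la)$. For $r\in\mathcal X$ and large $N$ we have
 $\delta_N^\la(y^r)=\dist(r,\cR_{K_N}(\la))$, which tends to zero along the subsequence.
 Lemma~\ref{L:formdomain} gives $r\in\cR'(\la)$. Thus $\mathcal X\subseteq\cR'(\la)$. The same argument
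 applies to $\bla$, so both dimensions in \eqref{E:dimsum} equal $2n$, and $\mathcal X=\cR'(\la)$. All
 subsequential limits therefore coincide. This proves (i) with $\cR(\la)=\cR'(\la)$.

 \emph{Step 2: the equivalences.} The implication (a)$\Rightarrow$(b) follows from \eqref{E:beta},
 \eqref{E:inTF}, and the symmetry of $T_F$. The implication (c)$\Rightarrow$(d) is trivial, and
 (d)$\Rightarrow$(a) follows from \eqref{E:TF} and Lemma~\ref{L:formdomain} with $g=f-\la z$. Statement (a)
 does not involve $\la$, and $\Omega$ is invariant under conjugation. It therefore suffices to show that
 (b) for $\bla$ implies (c) for $\la$.

 By \eqref{E:dist} there are unit vectors $r_N\in\cR_{K_N}(\bla)$ with
 $\delta_N^\la(z)=|\omega(r_N,\Gamma_{K_N}^\la z)|$. Let $y^{r_N}$ and $g^{r_N}$ be the sequences from
 \eqref{E:yr} for the parameter $\bla$. For large $N$, identity \eqref{E:Lagrange} gives
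 \begin{equation}\label{E:weak}
  \omega(r_N,\Gamma_{K_N}^\la z)=\ip{g^{r_N}}{z}-\ip{\chi_{K_N}y^{r_N}}{f-\la z}.
 \end{equation}
 Every subsequence of $(r_N)$ has a further subsequence converging to some $r$, and $r\in\cR(\bla)$ by
 Step~1. Along it, $\chi_{K_N}y^{r_N}$ is bounded in $\cH$ by Lemma~\ref{L:apriori} and converges to $y^r$
 at every $k$. Hence it converges weakly to $[y^r]$, and \eqref{E:weak} tends to
 \[
  \ip{g^r}{z}-\ip{y^r}{f-\la z}=\beta_r^\bla(z)=0.
 \]
 This proves $\delta_N^\la(z)\to0$.

 \emph{Step 3: selection of $d$ conditions.} By (ii), the functionals $\beta_r^\la$ with $r\in\cR(\la)$ have
 the common kernel $T_F$, so they form a space of dimension $d$. A subfamily has the same common kernel
 exactly when it spans this space. Thus (iii) follows once we show, for $r\in\cR(\la)$, that
 $\beta_r^\la=0$ if and only if $\omega(r,s)=0$ for all $s\in\cG_2(\bla)$.

 Let $T'\subseteq\Tmax$ consist of the elements given by those $(z,f)\in\cD$ for which $\Psi(f-\bla z)$ has
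 finite support. For such a pair, $\Gamma_{K_N}^\bla z$ is eventually equal to some $s\in\cG_2(\bla)$, and
 $\beta_r^\la(z)=\omega(r,s)$. Every $s\in\cG_2(\bla)$ arises in this way, namely from $z=y^s$. It remains
 to show that $T'$ is dense in $\Tmax$.

 Consider the bounded map $\pi\colon\Tmax\to\cH$, $\{v,f\}\mapsto f-\bla v$. Its range contains
 $\ran(T_F-\bla)=\ran(A-\bla)\oplus\cQ^\perp$, which is closed and of finite codimension because
 $\bla\in\Omega$. Hence $\ran\pi$ is closed and of finite codimension as well. The finitely supported classes
 form a dense subspace of $\cH$, so those lying in $\ran\pi$ are dense in $\ran\pi$. By the open mapping
 theorem, their preimage $T'$ is dense in $\Tmax$.
\end{proof}

A pair $(p,0)$ or $(0,q)$ gives a condition at one endpoint only. The rank of the weight at a single point
limits the number of the remaining conditions. Note that $\rank\Psi_k\leq n$, because
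$\ran\cJ\Psi_k\subseteq\ker\Psi_k$.

\begin{corollary}\label{C:coupling}
 Under the assumptions of Theorem~\ref{T:main}, let $m\in\cI$ and $\rho\coloneqq\rank\Psi_m$. Then the spaces
 \[
  \cR^-(\la)\coloneqq\{p\mid(p,0)\in\cR(\la)\},\qquad\cR^+(\la)\coloneqq\{q\mid(0,q)\in\cR(\la)\}
 \]
 have dimension at least $\rho$. Thus $T_F$ is described by separated conditions together with at most
 $2(n-\rho)$ coupled ones. If $\rho=n$, then $\cR(\la)=\cR^-(\la)\times\cR^+(\la)$. If, in addition,
 $\cI=[0,\infty)_\Z$, then the condition at $0$ says that $z_0$ is the initial value of a null sequence on
 $[0,m+1)_\Z$.
\end{corollary}

\begin{proof}
 Let $m\in K$. For null sequences $w,w'$ on $K$, the number $w_k^*\cJ w_k'$ does not depend on $k$, by
 \eqref{E:Lagrange}. We have $w_m,w_m'\in\ker\Psi_m$, and on $\ker\Psi_m$ the form $p^*\cJ p'$ has the radical
 $\ran\cJ\Psi_m$ and the rank $2n-2\rho$. Hence its rank on
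 $V\coloneqq\{w_a\mid w\text{ is null on }K\}$ is at most $2n-2\rho$. Let $V'$ be the $\cJ$-orthogonal
 complement of $V$. By Lemma~\ref{L:lagrangian}, $V'=\{p\mid(p,0)\in\cN_K\}\subseteq V$. So the rank on $V$
 equals $2n-2\dim V'$, and $\dim V'\geq\rho$.

 Thus $\cR_K(\la)$ contains a $\rho$-dimensional subspace of $\C^{2n}\times\{0\}$, and by compactness so does
 $\cR(\la)$. The right endpoint is treated in the same way. If $\rho=n$, then $V=V'$ has dimension $n$. For
 $a=0$, the space $V$ can only shrink as $b$ grows, so it is the same for all $b>m$ and equals $\cR^-(\la)$.
 Finally, $p^*\cJ z_0=0$ for all $p\in V$ means that $z_0\in V'=V$.
\end{proof}

To recover the classical conditions, we call $m\in\cI$ a \emph{Dirichlet point} if there is a finite interval
$[m,m')_\Z\subseteq\cI$ such that, for every solution $z$ of \Sys{0}{},
\[
 x_m=0\quad\Longleftrightarrow\quad\Psi_kz_k=0\ \text{ for all }k\in[m,m')_\Z.
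\]
If $\Psi_m=\diag(\cW_m,0)$ with $\cW_m>0$, then $m$ is a Dirichlet point with $m'=m+1$. Below, $X$ denotes
the upper $n\times n$ block of a $2n\times n$ solution $Z$.

\begin{corollary}\label{C:classical}
 Let $\cI=[0,\infty)_\Z$, let $\Tmin$ be bounded from below, and let $\la\in\Omega$. Suppose that the set $D$
 of Dirichlet points is infinite and contains $0$. All limits in $m$ are taken along $D$.
 \begin{enumerate}[label={\upshape(\roman*)}]
  \item System \Sys{\la}{} has a $2n\times n$ solution $\tZ$ of rank $n$ which is recessive in the following
   sense: for some $2n\times n$ solution $\hZ$, the matrix $\hX_m$ is invertible for large $m\in D$ and
   $\hX_m^{-1}\tX_m\to0$. The solution $\tZ$ is unique up to a constant invertible right factor, and its columns
   are square summable. Any $\hZ$ for which $(\tZ\ \ \hZ)$ is a fundamental matrix can be used.
  \item For every such fundamental matrix and every $(z,f)\in\cD$,
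   \begin{align*}
    \{[z],[f]\}\in T_F&\iff x_0=0\ \text{ and }\ \lim_{k\to\infty}\tZ_k^*\cJ z_k=0\\
     &\iff x_0=0\ \text{ and }\ \lim_{m\to\infty}\hX_m^{-1}x_m=0.
   \end{align*}
  \item Suppose also that the Atkinson condition holds, and let the columns of $\Theta$ be a basis of the square
   summable solutions of \Sys{\bla}{}. Then $\tZ_0^*\cJ\Theta_0$ has rank $d-n$. In {\upshape(ii)} it suffices
   to keep any $d-n$ columns of $\tZ$ which correspond to linearly independent rows of this matrix.
 \end{enumerate}
\end{corollary}

\begin{proof}
 For $m\in D$ put $L_m(\la)\coloneqq\Phi_m^{-1}(\la)(\{0\}\times\C^n)$. This space is the $\cJ$-orthogonal
 complement of $L_m(\bla)$. A homogeneous solution with $\Psi z=0$ on $[m,m')_\Z$ solves the homogeneous system
 there for all values of the parameter. Hence
 \[
  L_m(\la)=\bigcap_{m\leq k<m'}\ker\Psi_k\Phi_k(\la),
 \]
 and likewise for $\bla$. Let $z=\Phi(\la)c$ solve \Sys{\la}{g} on $[m,m')_\Z$. Then the increments
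 \eqref{E:voc} are $\cJ$-orthogonal to $L_m(\bla)$, so
 \begin{equation}\label{E:increment}
  c_k-c_m\in L_m(\la)\qquad\text{for }m\leq k\leq m'.
 \end{equation}
 If $z$ is null on $[m,m')_\Z$, then $\Psi_k\Phi_k(\la)c_m=\Psi_kz_k=0$ there, so $c_m$ and $c_{m'}$ lie in
 $L_m(\la)$. We apply this at the Dirichlet points $0$ and $m$ and compare dimensions. For $K=[0,m')_\Z$ with
 large $m\in D$ we obtain
 \[
  \cR_K(\la)=L_0(\la)\times L_m(\la),\qquad L_0(\la)=\{0\}\times\C^n.
 \]
 These intervals form an exhaustion. By Theorem~\ref{T:main}(i), $L_m(\la)$ converges to an $n$-dimensional
 space $L$ of initial values of square summable solutions, and $\cR(\la)=L_0(\la)\times L$.

 Choose $\tZ$ with $\ran\tZ_0=L$ and complete it to a fundamental matrix $(\tZ\ \ \hZ)$. Since
 $\ran\hZ_0\cap L=\{0\}$, there is $\kappa>0$ such that $\dist(\hZ_0\eta,L_m(\la))\geq\kappa|\eta|$ for all
 $\eta\in\C^n$ and all large $m\in D$. In particular, $\hX_m$ is invertible. For any vector
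 $z_m=\Phi_m(\la)c_m$ we have $c_m-\hZ_0\hX_m^{-1}x_m\in L_m(\la)$, and therefore
 \begin{equation}\label{E:comparable}
  \kappa\,|\hX_m^{-1}x_m|\leq\dist(c_m,L_m(\la))\leq|\hZ_0|\,|\hX_m^{-1}x_m|.
 \end{equation}
 Applied to the columns of $\tZ$, this gives $\hX_m^{-1}\tX_m\to0$. Conversely, let $\tZ$ and $\hZ$ be any
 solutions with this limit property. The columns of $\tZ_0-\hZ_0\hX_m^{-1}\tX_m$ lie in $L_m(\la)$ and converge
 to those of $\tZ_0$. Hence $\ran\tZ_0\subseteq L$, which proves the uniqueness and completes (i).

 The first equivalence in (ii) is (a)$\Leftrightarrow$(b) of Theorem~\ref{T:main}. The second one is
 (a)$\Leftrightarrow$(c) combined with \eqref{E:comparable}, because \eqref{E:increment} gives
 \[
  \dist\big(\Gamma_K^\la z,\cR_K(\la)\big)^2=|x_0|^2+\dist(c_m,L_m(\la))^2.
 \]
 Under the Atkinson condition, $\cG_2(\bla)=\C^{2n}\times\ran\Theta_0$. The matrix in
 Theorem~\ref{T:main}(iii) can then be taken block diagonal. One block has rank $n$, and the other consists of
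 the chosen rows of $\tZ_0^*\cJ\Theta_0$. This proves (iii).
\end{proof}

Both of our examples have $n=2$, $\cI=[0,\infty)_\Z$, and
\[
 \cS_k=\begin{pmatrix}I&-B_k\\0&I\end{pmatrix},\qquad\Psi_k=\diag(\cW_k,0),\qquad B_k>0.
\]
If $f_k'$ denotes the upper half of $f_k$, then $\mL(z)=\Psi f$ reads
\begin{equation}\label{E:string}
 x_{k+1}-x_k=B_ku_{k+1},\qquad u_k-u_{k+1}=\cW_kf_k'.
\end{equation}
The quadratic functional is $\sum_ku_{k+1}^*B_ku_{k+1}$. Hence $\Tmin\geq0$ and (Z2) holds with $\nu=0$.
Condition (Z3) holds because $B_k$ is invertible.

\begin{example}[Coupled boundary conditions]\label{Ex:coupled}
 Let $\varepsilon_k\coloneqq10^{-k}$, $\xi_k\coloneqq(1,\varepsilon_k)^\top$, and
 $\eta_k\coloneqq(-\varepsilon_k,1)^\top$. Take $B_k=I$ and $\cW_k=\xi_k\xi_k^*$. For a nontrivial solution of
 \Sys{0}{}, the sequence $\xi_k^*x_k$ is a nontrivial linear combination of $1$, $k$, $10^{-k}$, and $k10^{-k}$.
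 It cannot vanish at four consecutive points, so (Z4) holds, even on every tail of the half-line.

 Let $\varphi$ be any solution of
 \[
  (1+\varepsilon_k\varepsilon_{k+1})\varphi_{k+1}-2(1+\varepsilon_k^2)\varphi_k
  +(1+\varepsilon_{k-1}\varepsilon_k)\varphi_{k-1}=0,\qquad k\geq1.
 \]
 Then $|\varphi_{k+1}|\leq4|\varphi_k|+2|\varphi_{k-1}|$, so $\varphi_k=O(5^k)$. Put
 $x_k\coloneqq\varphi_k\eta_k$, $u_{k+1}\coloneqq x_{k+1}-x_k$, and $u_0\coloneqq u_1$. The recurrence says that
 $\eta_k^*(u_k-u_{k+1})=0$, so $u_k-u_{k+1}=\alpha_k\xi_k$ with scalars $\alpha_k$. The first component of $x_k$
 is $O(2^{-k})$, hence $\alpha_k=O(2^{-k})$. With $f_k\coloneqq(\alpha_k,0,0,0)^\top$ we get $(z,f)\in\cD$ and
 $[z]=0$. By \eqref{E:TF}, this pair defines an element of $T_F$.

 The choices $(\varphi_0,\varphi_1)=(1,0)$ and $(0,1)$ give two such sequences $w$ and $w'$, and
 \[
  w_0^*\cJ w_0'=\eta_0^*\eta_1=\tfrac{11}{10}.
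 \]
 The sequence $w$ violates the condition $x_0=0$. Moreover, suppose that $T_F$ were given by linear conditions
 on $z_0$ alone and linear conditions at infinity alone. By (Z4), the sequence $y^{(w_0,0)}$ from \eqref{E:yr}
 is defined. It equals $w_0$ at $0$ and vanishes for large $k$, so it would define an element of $T_F$. The
 symmetry of $T_F$ and \eqref{E:Lagrange} would then give $w_0^*\cJ w_0'=0$, a contradiction.
\end{example}

\begin{example}[Failure at $\la=\lae$]\label{Ex:threshold}
 Let $e_k\coloneqq(1,0)^\top$ for even $k$ and $e_k\coloneqq(0,1)^\top$ for odd $k$. Put
 \[
  x_k\coloneqq2^{-k}e_k,\qquad u_k\coloneqq5^ke_k+(5^{k-1}+1)e_{k-1}\qquad(k\geq1),
 \]
 and $x_0\coloneqq0$, $u_0\coloneqq u_1$. With the forward difference $\Delta$, we have
 $u_1^*\Delta x_0=5/2$ and
 \[
  x_k^*\Delta u_k=2^{-k},\qquad u_{k+1}^*\Delta x_k=2^{-k}\big(\tfrac32\,5^k-1\big)\geq(5/2)^k\qquad(k\geq1).
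 \]
 For real vectors with $\xi^*\eta>0$ and for $\varepsilon>0$, the matrix
 \[
  M(\xi,\eta,\varepsilon)\coloneqq\frac{\eta\eta^*}{\xi^*\eta}+\varepsilon\Big(I-\frac{\xi\xi^*}{|\xi|^2}\Big)
 \]
 is positive definite and maps $\xi$ to $\eta$. Take $B_k\coloneqq M(u_{k+1},\Delta x_k,10^{-k})$ for $k\geq0$,
 $\cW_0\coloneqq I$, and $\cW_k\coloneqq M(x_k,\Delta u_k,1)$ for $k\geq1$. Then (Z1)--(Z4) hold with $\nu=0$,
 and $|B_k|=O(10^{-k})$, $|\cW_k|=O(50^k)$. The sequence $z$ satisfies \eqref{E:string} with $f=-z$, and
 $\|z\|^2=\sum_{k\geq1}2^{-k}=1$. Since $T_F\geq0$, we have $\{[z],-[z]\}\in\Tmax\setminus T_F$.

 On the other hand, a recessive solution of \Sys{0}{} and a complementary solution are
 \[
  \tZ_k=\begin{pmatrix}\sum_{j\geq k}B_j\\-I\end{pmatrix},\qquad\hZ_k=\begin{pmatrix}I\\0\end{pmatrix}.
 \]
 Since $|\tX_k|=O(10^{-k})$, the columns of $\tZ$ are even square summable. Furthermore,
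 \[
  x_0=0,\qquad\tZ_k^*\cJ z_k=\tX_ku_k+x_k=O(2^{-k}),\qquad\hX_k^{-1}x_k=x_k\to0.
 \]
 Thus $z$ satisfies all boundary conditions of Corollary~\ref{C:classical}(ii) for $\la=0$, although it does
 not define an element of $T_F$. Consequently $0\notin\Omega$. As $T_F\geq0$, this means that $\lae=0$, and both
 descriptions fail at $\la=\lae$.
\end{example}

\begin{remark}\label{R:final}
 \begin{enumerate}[label=(\roman*)]
  \item Corollary~\ref{C:classical} contains \cite[Theorem~3.4]{Z25}. By (Z1) every point is a Dirichlet point,
   and (Z2) gives semiboundedness and $\nu\leq\lae$ by Proposition~\ref{P:semibounded}. A recessive solution in
   the sense of \cite[Definition~2.4]{Z25} has the limit property in part (i) of the corollary. The indices
   $i_j$ chosen in \cite[Lemma~3.3]{Z25} select linearly independent rows as in part (iii).
  \item The corollary also applies to singular blocks $\cW_k$. For a Sturm--Liouville difference equation of
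   order $2n$, written with $x_k=(\varphi_k,\Delta\varphi_k,\dots,\Delta^{n-1}\varphi_k)^\top$ and
   $\cW_k=\diag(w_k,0,\dots,0)$, $w_k>0$, every $m$ is a Dirichlet point with $m'=m+n$. For $n\geq2$ this weight
   does not satisfy (Z1).
  \item The square summability in Theorem~\ref{T:main}(i) can also fail at $\lae$. For \eqref{E:string} with
   $n=1$ and $B_k=\cW_k=1$, the recessive solution at $\la=\nu=0$ has $x_k\equiv1$. Hence the case $\la=\nu$ must
   be omitted from \cite[Lemma~3.2]{Z25}. The main theorem of that paper uses only $\la<\nu$.
 \end{enumerate}
\end{remark}

\end{document}
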